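\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3.4cm,vmargin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\emid}{\,|\,}
\newcommand{\muti}[2]{\mathbf{I}(#1:#2)}
\newcommand{\ent}[1]{\mathrm{H}(#1)}
\newcommand{\tsent}[1]{\bar{\mathrm{H}}(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restatedtheorem}{Theorem~\ref{thm:main}}
\numberwithin{equation}{section}

\title{\bf\Large A short proof of the refined Courtade--Kumar inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $Y$ be the output of a binary symmetric channel on a uniform
string $X$, and let $C$ be one bit computed from $Y$. We give a
short elementary proof of the Kramer--Saglam inequality
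$$\muti{C}{X}\le Q(C)\le\muti{Y_1}{X},$$
which sharpens the Courtade--Kumar conjecture by taking the
bias of $C$ into account.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
Draw $X$ uniformly from $\{0,1\}^n$, and form $Y$ by sending
its coordinates through independent binary symmetric channels
with crossover probability $p$. Courtade and Kumar
\cite{KumarC2013,CourtadeK2014} conjectured that no bit $C$
computed from $Y$ reveals more about $X$ than a single
coordinate does:
\begin{equation}
\label{eq:ck}\tag{CK}
  \muti{C}{X}\le\muti{Y_1}{X}=1-\mathrm{H}_2(p).
\end{equation}
After a decade of partial results, including
\cite{OrdentlichSW2015,Samorodnitsky2016,Yu2024}, several proofs
appeared in 2026
\cite{ChenGJL2026,KramerS2026,KyT2026,MahdavifarB2026,
OpenAI2026a,OpenAI2026b}.
The shortest we know of is that of Kramer and Saglam
\cite{KramerS2026}. For a bit $C$ with mean $\mu$ and Tsallis
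entropy $\tsent{C}=4\mu(1-\mu)$, they introduce the progressive
entropy
\begin{equation}
\label{eq:Q}\tag{Q}
  Q(C)=(1-2p)^2\,\ent{C}
  -\bigl((1-2p)^2-\muti{Y_1}{X}\bigr)\tsent{C},
\end{equation}
measured in bits, and place it between the two sides of
\eqref{eq:ck}.

\begin{theorem}[Kramer and Saglam]
\label{thm:main}
For every $n$, every $p\in[0,1]$, and every bit $C$ computed
from $Y$,
\begin{equation*}
  \muti{C}{X}\le Q(C)\le\muti{Y_1}{X}.
\end{equation*}
\end{theorem}

In this note we give a simpler, self-contained proof of this
theorem. It uses the chain rule, the inequalities of Jensen,
Cauchy--Schwarz and Bessel, and one scalar inequality whose
proof takes half a page.

\subsection{Comparison with the earlier induction}
\label{sec:earlier}
The plan of the proof is due to \cite{KramerS2026}: condition on
one coordinate $Y_i$, and pay for doing so with the dependence
of $C$ on $X_{-i}$. There the plan is carried out by passing to
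an auxiliary unbiased bit, through a comparison lemma, and then
proving a three-bit inequality. That inequality has very little
slack. Its proof takes four further lemmas, involving stochastic
orderings of series tails, estimates for harmonic sums, and a
table of rational bounds for a transcendental function.

We need neither the comparison lemma nor the three-bit
inequality. The main new step is to take the coordinate
\emph{least} correlated with $C$ and use the others as
witnesses. If $n\ge3$, at least two other coordinates are as
correlated with $C$ as the chosen one, so Bessel's inequality
forces $C$ to depend on $X_{-i}$ (Lemma~\ref{lem:bessel}).
With this extra information, crude bounds on the moments of one
conditional expectation are enough.

Some of our steps have direct antecedents in \cite{KramerS2026}.
Lemma~\ref{lem:gap} is a moment form of the calculation in their
Lemmas~3.6 and~3.7, and Lemma~\ref{lem:entropy} is a cruder form
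of their Lemma~3.8. The elementary estimates
\eqref{eq:central-moment} and \eqref{eq:tail} also occur there.
We prove everything we use.

\subsection{Other proofs}
\label{sec:other}
Ky and Tran \cite{KyT2026}, Chen et al.\ \cite{ChenGJL2026},
Mahdavifar and Beirami \cite{MahdavifarB2026}, and OpenAI
\cite{OpenAI2026b} prove \eqref{eq:ck} by differentiating along
the noise semigroup. The first two proofs are computer-assisted,
and the third treats three ranges of $p$ separately. The fourth
solves an optimization problem over couplings, and gives a sharp
bound in terms of $\muti{C}{Y}$ that we do not recover.
Another proof \cite{OpenAI2026a} goes through the Hellinger
conjecture and uses arithmetic certificates.
Induction on the cube with a bound depending on the mean is
familiar from Bobkov's work \cite{Bobkov1997}. The recent
computer-assisted inductions for the square-root entropy
\cite{ChenWY2026,JavanmardMW2026} also split along a least
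influential coordinate.

\section{Preliminaries}
\label{sec:preliminaries}
From now on, bits take values in $\{-1,1\}$, and entropy,
information and $Q$ are measured in nats. This multiplies all
three terms of Theorem~\ref{thm:main} by $\ln2$. We write
\begin{equation*}
  \rho=1-2p,\qquad r=\rho^2.
\end{equation*}
Since $X$ is uniform, $X_j=Y_jN_j$, where the noise bits $N_j$
have mean $\rho$ and are independent of each other and of $Y$.
A bit with mean $z$ has Tsallis entropy $1-z^2$, which is its
variance, and Shannon entropy $\ln2-\phi(z)$, where
\begin{equation}
\label{eq:series}
  \phi(z)=\sum_{k\ge1}c_kz^{2k},\qquad
  c_k=\frac1{2k(2k-1)},\qquad \sum_{k\ge1}c_k=\ln2.
\end{equation}
Hence $\muti{Y_1}{X}=\phi(\rho)$, and \eqref{eq:Q} becomes
\begin{equation*}
  Q(C)=r\,\ent{C}-J\,\tsent{C},\qquad
  J=r\ln2-\phi(\rho)=\sum_{k\ge2}c_k(r-r^k).
\end{equation*}
The conditional quantities $\tsent{C\emid U}$ and $Q(C\emid U)$
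are averages over the value of $U$, as for Shannon entropy.
We use three standard facts, proved in
Appendix~\ref{app:remaining}.

\begin{lemma}
\label{lem:facts}
For a nonconstant bit $C$ and a finite random variable $U$,
\begin{enumerate}
\item\label{item:entropy}
$\ent{C\emid U}\ge\tsent{C\emid U}\ln2$;
\item\label{item:chi}
$\muti{C}{U}\le1-\tsent{C\emid U}/\tsent{C}$;
\item\label{item:noise}
$0\le J\le r/2\le\phi(\rho)$.
\end{enumerate}
\end{lemma}

\section{The proof}
\label{sec:proof}
We prove the first inequality of Theorem~\ref{thm:main} by
induction on $n$. The second can be read off from the series,
so we begin with it.

\begin{lemma}
\label{lem:Q}
$Q(C)$ is a concave function of $m=\E C$, and
$Q(C)\le\muti{Y_1}{X}$.
\end{lemma}
\begin{proof}
By \eqref{eq:series},
\begin{equation*}
  Q(C)=\phi(\rho)-(r/2-J)m^2-r\sum_{k\ge2}c_km^{2k}.
\end{equation*}
Both claims follow from $J\le r/2$.
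\end{proof}

Choose $i\in[n]$ minimizing $|\E[CY_i]|$, and write
\begin{equation*}
  A=X_i,\qquad B=Y_i,\qquad U=X_{-i},\qquad a=\E[BC].
\end{equation*}
The work lies in the following lemma, which we prove in
Section~\ref{sec:step}.

\begin{lemma}
\label{lem:step}
Let $0<r<1$ and let $C$ be a nonconstant function of $Y$.
If $\muti{C}{U\emid B}\le Q(C\emid B)$, then
$\muti{C}{X}\le Q(C)$.
\end{lemma}

\begin{restatedtheorem}[restated]
$\muti{C}{X}\le Q(C)\le\muti{Y_1}{X}$.
\end{restatedtheorem}
\begin{proof}
By Lemma~\ref{lem:Q}, only the first inequality remains.
Let $C$ be a function of $Y$. If $r\in\{0,1\}$ or $C$ is
constant, both sides equal $r\,\ent{C}$. This includes the case
$n=0$. Otherwise, for each value of $B$, the bit $C$ is a
function of $Y_{-i}$, and $(U,Y_{-i})$ is an instance of the
problem in dimension $n-1$. By induction
$\muti{C}{U\emid B}\le Q(C\emid B)$, and Lemma~\ref{lem:step}
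applies.

If $C$ also uses independent randomness $R$, then the case just
proved and the concavity of $Q$ give
$\muti{C}{X}\le\muti{C}{X\emid R}\le Q(C\emid R)\le Q(C)$.
\end{proof}

\subsection{A moment lemma}
\label{sec:moments}
For the rest of the section, $0<r<1$ and $C$ is a nonconstant
function of $Y$. Put
\begin{equation*}
  x=\E[C\emid U],\qquad V=\tsent{C},\qquad
  v=\tsent{C\emid U}=\E[1-x^2].
\end{equation*}
Then $V-v$ is the variance of $x$. Every value of $Y$ remains
possible given $U$, so $0<v\le V\le1$. We study the best
estimates of $B$ from $C$, with and without $U$:
\begin{equation*}
  Z=\E[B\emid C,U],\qquad Z_0=\E[B\emid C].
\end{equation*}
Write $M_k=\E Z^{2k}$ and $s=M_1/v$.

\begin{lemma}
\label{lem:moments}
For every $k\ge1$,
\begin{enumerate}
\item\label{item:jensen}
$M_k\ge\E Z_0^{2k}$, and $\E Z_0^2=a^2/V$;
\item\label{item:cs}
$a^2\le sv^2$;
\item\label{item:growth}
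$M_k\ge vs^k$, and $s\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every function of a bit is affine, so $Z_0=a(C-\E C)/V$.
Also $Z_0=\E[Z\emid C]$, and Jensen's inequality gives
part~\ref{item:jensen}.
Since $B$ is unbiased and independent of $U$, we have
$a=\E[B(C-x)]=\E[Z(C-x)]$. Cauchy--Schwarz gives $a^2\le M_1v$,
which is part~\ref{item:cs}.

Given $U$, the variable $Z$ is a function of $C$ with mean zero.
Thus $Z=u\cdot(C-x)$ for some function $u$ of $U$. By convexity,
\begin{equation}
\label{eq:central-moment}
  \E[(C-x)^{2k}\emid U]
  =(1-x^2)\,\frac{(1-x)^{2k-1}+(1+x)^{2k-1}}2\ge1-x^2,
\end{equation}
with equality for $k=1$. Under the probability weights
$(1-x^2)/v$, therefore, $u^2$ has mean $s$ and $u^{2k}$ has mean
at most $M_k/v$. Jensen's inequality gives $M_k\ge vs^k$.
As $M_k\le1$ for all $k$, this forces $s\le1$.
\end{proof}

\subsection{The induction step}
\label{sec:step}
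We measure the dependence of $C$ on $U$ by
\begin{equation*}
  \delta=\frac1v-\frac1V\ge0.
\end{equation*}
The first lemma below will show that $\delta$ is small in any
counterexample. The next two bound $\delta$ from below, one
through $a$ and the other through $1-s$. The three bounds will
turn out to be incompatible.

\begin{lemma}
\label{lem:gap}
If $\muti{C}{U\emid B}\le Q(C\emid B)$, then
\begin{equation}
\label{eq:star}\tag{$\star$}
  Q(C)-\muti{C}{X}\ge
  \frac{1-r}2\Bigl(M_1-\frac{a^2}V\Bigr)
  +\sum_{k\ge2}c_k(r-r^k)(M_k-a^2).
\end{equation}
\end{lemma}
\begin{proof}
The bits $A$ and $B$ are unbiased and independent of $U$.
Moreover $\E[A\emid C,U]=\rho Z$, because $N_i$ is independent
of $(Y,U)$. Thus $\muti{C}{B}=\E\phi(Z_0)$,
$\muti{C}{B\emid U}=\E\phi(Z)$ and
$\muti{C}{A\emid U}=\E\phi(\rho Z)$. The chain rule and the
identity $\tsent{C\emid B}=V-a^2$ give
\begin{align}
  \muti{C}{X}&=\muti{C}{U}+\E\phi(\rho Z),\label{eq:chain}\\
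  \muti{C}{U\emid B}&=\muti{C}{U}+\E\phi(Z)-\E\phi(Z_0),\notag\\
  Q(C)&=Q(C\emid B)+r\E\phi(Z_0)-Ja^2.\notag
\end{align}
By the hypothesis, it follows that
\begin{align*}
  Q(C)-\muti{C}{X}
  &\ge\E\phi(Z)-\E\phi(\rho Z)-(1-r)\E\phi(Z_0)-Ja^2\\
  &=\sum_{k\ge1}c_k\Bigl[(1-r)\bigl(M_k-\E Z_0^{2k}\bigr)
  +(r-r^k)(M_k-a^2)\Bigr].
\end{align*}
Now apply Lemma~\ref{lem:moments}(\ref{item:jensen}), discarding
the differences $M_k-\E Z_0^{2k}$ with $k\ge2$.
\end{proof}

\begin{lemma}
\label{lem:bessel}
We have $\delta vV\ge(n-1)ra^2$.
\end{lemma}
\begin{proof}
The bits $X_j$ with $j\ne i$ are orthonormal functions of $U$
with mean zero, and $\E[xX_j]=\E[CX_j]=\rho\E[CY_j]$.
By Bessel's inequality and the choice of $i$,
\begin{equation*}
  \delta vV=V-v=\operatorname{Var}(x)
  \ge r\sum_{j\ne i}\bigl(\E[CY_j]\bigr)^2\ge(n-1)ra^2.\qedhere
\end{equation*}
\end{proof}

Let us abbreviate
\begin{equation*}
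  \gamma=\frac{2J}{1-r}=2\sum_{k\ge2}c_k(r+r^2+\dots+r^{k-1}).
\end{equation*}

\begin{lemma}
\label{lem:entropy}
If $\muti{C}{X}>Q(C)$, then
$\delta(2+\gamma)>r(1-s)/(1-r)$.
\end{lemma}
\begin{proof}
Since $|Z|\le1$, the series gives
$\phi(\rho Z)\le\phi(\rho)Z^2$. By \eqref{eq:chain} and
Lemma~\ref{lem:facts}(\ref{item:entropy}),
\begin{equation*}
  \muti{C}{U}+\phi(\rho)sv\ \ge\ \muti{C}{X}
  \ >\ Q(C)\ \ge\ r\,\muti{C}{U}+rv\ln2-JV.
\end{equation*}
Substituting $r\ln2=J+\phi(\rho)$ yields
\begin{equation*}
  (1-r)\muti{C}{U}+J(V-v)>\phi(\rho)(1-s)v\ge r(1-s)v/2.
\end{equation*}
Here $\muti{C}{U}\le\delta v$ by
Lemma~\ref{lem:facts}(\ref{item:chi}), and
$V-v=\delta vV\le\delta v$. Dividing by $(1-r)v/2$ gives the claim.
\end{proof}

The last ingredient concerns real numbers only. Its proof is in
Section~\ref{sec:scalar}.

\begin{lemma}
\label{lem:scalar}
For $0\le t<1$, define $w$ and $\nu$ by
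\begin{equation}
\label{eq:w-nu}
  w=\sum_{j\ge1}\frac{t^j}{2j+4},\qquad
  (1+\nu)(1+w)=1+\gamma.
\end{equation}
If $\nu\ge0$ and $\nu(1+\nu)\ge2t$, then
$\nu(2+\gamma)\le(r-t)/(1-r)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The first term on the right of \eqref{eq:star} is nonnegative by
Lemma~\ref{lem:moments}(\ref{item:jensen}), so we are done if
$M_k\ge a^2$ for all $k$. This settles $n\le2$. Indeed, for $n=1$
we have $C=\pm B$ and $M_k=1$. For $n=2$, a balanced $C$ is a
coordinate or a parity up to sign, so $a=0$. An unbalanced $C$
takes one of its values at a single point. That value has
probability $1/4$ and determines $B$, so $M_k\ge1/4=a^2$.

Now let $n\ge3$, and suppose that $\muti{C}{X}>Q(C)$.
Put $t=rs<1$ and define $w,\nu$ by \eqref{eq:w-nu}.
For $k\ge2$,
\begin{equation*}
  \frac{2c_k(r-r^k)}{1-r}
  \ge\frac{(k-1)r^{k-1}}{k(2k-1)}\ge\frac{r^{k-1}}{2k+2}.
\end{equation*}
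The right side of \eqref{eq:star} is negative. Multiply it by
$2/(1-r)$, collect the terms in $a^2$, and use $M_k\ge vs^k$ in
the others. This gives
\begin{equation}
\label{eq:failure}
  sv(1+w)<a^2\Bigl(\frac1V+\gamma\Bigr).
\end{equation}

We bound $a^2$ in \eqref{eq:failure} in two ways.
First, $a^2\le sv^2$ shows that $s>0$ and $(1+w)/v<1/V+\gamma$.
Hence $(1+w)\delta<\gamma-w/V\le\gamma-w=(1+w)\nu$, that is,
\begin{equation*}
  0\le\delta<\nu.
\end{equation*}
Second, $2ra^2\le\delta vV$ by Lemma~\ref{lem:bessel}.
Hence $2t(1+w)<\delta(1+V\gamma)\le\nu(1+\gamma)$, that is,
\begin{equation*}
  2t<\nu(1+\nu).
\end{equation*}
Lemmas~\ref{lem:entropy} and~\ref{lem:scalar} now give
\begin{equation*}
  \frac{r-t}{1-r}<\delta(2+\gamma)<\nu(2+\gamma)
  \le\frac{r-t}{1-r},
\end{equation*}
a contradiction.
\end{proof}

\subsection{The scalar lemma}
\label{sec:scalar}
The idea is to compare both $\gamma$ and $w$ with logarithms.

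\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Since $c_k\le\frac1{4k-3}-\frac1{4k+1}$, we have
\begin{equation}
\label{eq:tail}
  \sum_{k>j}c_k\le\frac1{4j+1}.
\end{equation}
Together with $4j+1\le5^j$, this gives
\begin{equation*}
  2\gamma\le\sum_{j\ge1}\frac{4r^j}{4j+1}
  \le\sum_{j\ge1}(1-5^{-j})\frac{r^j}j=\ln\frac{1-r/5}{1-r}.
\end{equation*}
In other words, $5e^{2\gamma}\le1+4/(1-r)$. It therefore suffices
to show that
\begin{equation}
\label{eq:target}
  5(1-t)e^{2\gamma}\ge1-t+4\bigl(1+\nu(2+\gamma)\bigr).
\end{equation}

Next, $-\ln(1-t)\le\frac23t+(2+\frac32t)w$, coefficient by
coefficient. The linear terms agree, and for $j\ge2$ the
coefficient of $t^j$ on the right is
$\frac1{j+2}+\frac3{4(j+1)}\ge\frac1{2j}+\frac1{2j}$.
As $\gamma=\nu+w+\nu w$, we obtain
\begin{equation*}
  (1-t)e^{2\gamma}\ge e^{y+zw}\ge e^y(1+zw),\qquad
  y=2\nu-\tfrac23t,\quad z=2\nu-\tfrac32t.
\end{equation*}
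The hypothesis $\nu+\nu^2\ge2t\ge t+t^2$ implies $\nu\ge t$.
Thus $y\ge\frac43\nu$, and $e^y\ge1+y+y^2/2$ gives
\begin{align*}
  5e^y\ge5+5y+\tfrac{40}9\nu^2
  &=1-t+4(1+\nu)^2
  +\tfrac19\bigl[4(\nu+\nu^2-2t)+14\nu-13t\bigr]\\
  &\ge1-t+4(1+\nu)^2.
\end{align*}
Also $z\ge\nu/(1+\nu)$, because
\begin{equation*}
  2(1+\nu)z-2\nu=(\nu+\nu^2-2t)+(1+3\nu)(\nu-t)\ge0.
\end{equation*}
Combining these bounds,
\begin{equation*}
  5(1-t)e^{2\gamma}
  \ge1-t+4(1+\nu)^2\Bigl(1+\frac{\nu w}{1+\nu}\Bigr)
  =1-t+4\bigl(1+\nu+\nu(1+\nu)(1+w)\bigr).
\end{equation*}
Since $(1+\nu)(1+w)=1+\gamma$, this is \eqref{eq:target}.
\end{proof}

\section{Statement on AI use}
This proof was found and written by Claude, an AI system,
starting from \cite{KramerS2026}. No step relies on a computer
calculation. It has not been checked in a proof assistant.

\appendix
\section{Remaining proofs}
\label{app:remaining}
\begin{proof}[Proof of Lemma~\ref{lem:facts}]
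Let $m=\E C$ and $x=\E[C\emid U]$. By \eqref{eq:series},
$z^2/2\le\phi(z)\le z^2\ln2$ on $[-1,1]$. Taking $z=x$ and
averaging gives part~\ref{item:entropy}. Taking $z=\rho$ and
using $\ln2<1$ gives part~\ref{item:noise}.
For part~\ref{item:chi}, the bound $\ln z\le z-1$ gives
\begin{equation*}
  \muti{C}{U}=\E\ln\frac{1+Cx}{1+Cm}
  \le\E\frac{C(x-m)}{1+Cm}
  =\frac{\E(x-m)^2}{1-m^2}
  =1-\frac{\tsent{C\emid U}}{\tsent{C}}.\qedhere
\end{equation*}
\end{proof}

\end{document}
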